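\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Op}{\operatorname{Op}}

\title{Eigenvalue clusters in a resonant well\\
via the classical Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent\textbf{MS Classification:} 35P20, 58J50, 81Q20.}

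\begin{abstract}
  We give a short proof of the theorem of Charles and V\~u Ng\d{o}c on
  the eigenvalue clusters of a semiclassical pseudo-differential
  operator in a completely resonant well, with the same energy range
  and the same remainders. The classical normal form, taken to degree
  three or five, and G\aa rding's inequality reduce each cluster to
  the matrix of a polynomial on an eigenspace of the harmonic
  oscillator. The density and the extreme eigenvalues of this matrix
  follow from a moment estimate, a Riemann sum and one explicit
  quasi-mode. Neither the quantum normal form nor the Toeplitz
  calculus on orbifolds is needed.
\end{abstract}

\section{Introduction}

Near a non-degenerate minimum, a Hamiltonian is a small perturbation
of a harmonic oscillator. When all the frequencies are commensurable,
the oscillator has a periodic flow and its quantum energy levels are
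highly degenerate. The perturbation spreads each level into a cluster
of eigenvalues. Since Weinstein's work~\cite{We}, one expects the
shape of a cluster to be given by the average of the perturbation
along the flow.

For a bounded number of levels, the spectrum in such a well was
described by Simon~\cite{Si} and Helffer--Sj\"ostrand~\cite{HS}.
Sj\"ostrand~\cite{Sj} reached energies $\hbar^\gamma$, $0<\gamma<1$,
for non-resonant frequencies. The completely resonant case was settled
by Charles and V\~u Ng\d{o}c~\cite{CV}, who also give an account of
earlier contributions of V\~u Ng\d{o}c, Bambusi--Tagliaferro and
Bambusi--Charles. Their proof constructs a quantum Birkhoff normal
form to infinite order, turns it into a Toeplitz operator on a
weighted projective space, and applies the spectral theory of Toeplitz
operators on orbifolds from~\cite{Ch}. We know of no other proof of
the full statement. The closest later results seem to be those of
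Guillemin--Uribe--Wang~\cite{GUW}, who treat $O(\hbar^2)$
perturbations of the isotropic oscillator with Fourier integral
operators, and of Bourebai--Ghomari--V\~u Ng\d{o}c~\cite{BGV}, who
build on~\cite{CV} to study near resonances. The purpose of this
article is to prove the cluster theorem of~\cite{CV} from textbook
symbolic calculus.

\medskip

Here is the statement. Let $X$ be $\RM^n$ or a compact $n$-manifold
with a smooth density. Let $P$ be a self-adjoint semiclassical
pseudo-differential operator on $X$, with principal symbol $p$ and
sub-principal symbol $p_1$; the conventions at infinity are recalled
in section~\ref{sec:tools}. We assume that $p\geq0$ vanishes at a
single point $z_0$, that this minimum is non-degenerate, and that
$\{p\leq E_\infty\}$ is compact for some $E_\infty>0$. After
subtracting $\hbar p_1(z_0)$ from $P$, we have $p_1(z_0)=0$. Finally
we assume that, in suitable linear symplectic coordinates, the
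quadratic part of $p$ at $z_0$ is
\[
  H=\frac{\nu}{2}\sum_{j=1}^n\p_j(x_j^2+\xi_j^2),
\]
where $\nu>0$ and the $\p_j$ are positive integers with greatest
common divisor $1$. The eigenvalues of the Weyl quantisation $\hat H$
are the numbers $\nu\hbar(N+|\p|/2)$, where
$N=\langle\p,\alpha\rangle$, $\alpha\in\NM^n$ and $|\p|=\sum\p_j$. We
put $S_E=\{H=E\}$, and normalise its Liouville measure $\mu_E$ by
$dx\,d\xi=\frac{2\pi}{\nu}\mu_E\,dE$.

Let $r=3$. If there is no relation $\p_i=\p_j+\p_l$ (with $j=l$
allowed), one may also take $r=4$. Let $k=O(|z|^r)$ be a classical
Birkhoff normal form of $p$, in the sense of
definition~\ref{defi:nf}. For instance, if $r=3$ and $P=\hat H+W(x)$
is a Schr\"odinger operator, one can take for $k$ the average of $W$
along the flow of $H$.

\begin{theo}[Charles--V\~u Ng\d{o}c]\label{theo:main}
  There are $\hbar_0,C_0>0$ such that the following holds for
  $0<\hbar\leq\hbar_0$.
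  \begin{enumerate}
  \item The spectrum of $P$ in $(-\infty,C_0\hbar^{2/r})$ lies within
    distance $\nu\hbar/3$ of $\Sp(\hat H)$.
  \item If $E\in\Sp(\hat H)$ and $E\leq C_0\hbar^{2/r}$, the spectrum
    of $P$ in $[E-\nu\hbar/3,E+\nu\hbar/3]$ consists of exactly
    $m=\dim\ker(\hat H-E)$ eigenvalues
    $E+\lambda_1\leq\dots\leq E+\lambda_m$, counted with multiplicity.
  \item Uniformly in these $E$ and $\hbar$,
    \[
      \lambda_1=\min_{S_E}k+E^{r/2}O(\hbar/E),\qquad
      \lambda_m=\max_{S_E}k+E^{r/2}O(\hbar/E),
    \]
    and, for every $g\in C^\infty(\RM)$,
    \[
      \sum_{i=1}^m g\Bigl(\frac{\lambda_i}{E^{r/2}}\Bigr)
      =\frac1{(2\pi\hbar)^{n-1}}\int_{S_E}
      g\Bigl(\frac{k}{E^{r/2}}\Bigr)\mu_E
      +O\bigl((E/\hbar)^{n-2}\bigr).
    \]
  \end{enumerate}
\end{theo}

\begin{rema}
  This is the theorem of the introduction of~\cite{CV}, in the general
  form given in section~5.3 there. We have corrected two misprints of
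  the arXiv version. Its introduction has the remainder $O(N^{2-n})$,
  where its section~5.3 correctly has $O((E/\hbar)^{n-2})$. Also, the
  formulas for $\lambda_1$ and $\lambda_m$ are printed with $|k|$ in
  place of $k$. This cannot be intended: for $\p=(1,2)$ and
  $W=x_1^2x_2$ near $0$, the function $k$ is odd and non-zero, and the
  density formula forces $\lambda_1\leq-cE^{3/2}$ for large $N$.
\end{rema}

The proof rests on two observations. First, the theorem never asks for
an accuracy better than $\hbar^2$. Egorov's theorem for the Weyl
quantisation has no correction term at that accuracy, so the classical
normal form suffices. It produces a finite-dimensional space which is
almost invariant under $P$, and G\aa rding's inequality shows that $P$
is large on the orthogonal complement. We never have to localise the
eigenfunctions of $P$.

Secondly, one need not form the quotient of $S_E$ by the flow, which
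is where the orbifold singularities come from. In Bargmann space, the
sum $\sum|u_i|^2$ is the same for all orthonormal bases of
$\ker(\hat H-E)$. Comparing an eigenbasis of $\hat k$ with the
monomial basis gives the density formula. The moment estimate used in
this comparison also gives one inequality for each extreme eigenvalue.
The other inequality comes from a wave packet written in the monomial
basis, whose construction is the same at points with and without
isotropy.

Several ingredients are borrowed. The parameter $\hbar/E$, the
reduction to polynomials and the bound of an operator by the vanishing
order of its symbol all appear in~\cite{CV}. Combining quasi-modes
with a lower bound up to finite rank is the usual scheme of the
harmonic approximation~\cite{Si,HS}. The comparison of bases is a
variant of the Berezin--Lieb argument~\cite{Be,Li}, with a
second-order Taylor remainder as in Laptev--Safarov~\cite{LS}.
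Anti-Wick ordering is a standard way to bound bosonic energies from
below~\cite{Ro}. Monomials and Riemann sums are used for spectral
densities of toric varieties in~\cite{BGU,GW}, and~\cite{CV} also
computes traces on monomials, to derive a lattice point formula from
the theorem. Slowly varying coefficients in the quantum numbers are
familiar from the discrete WKB method~\cite{Br}; see~\cite{AM} for
quasi-modes built instead from propagated coherent states. No result
of these papers is assumed here.

The article~\cite{CV} contains other theorems that we do not reprove,
notably the normal form to infinite order, the Toeplitz reduction
itself, and the complete expansion of the density.

\paragraph{Structure of the article. ---}
Section~\ref{sec:classical} recalls the classical normal form.
Section~\ref{sec:semi} proves the first two assertions and reduces the
third to a matrix problem (corollary~\ref{coro:clusters}).
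Section~\ref{sec:matrix} solves this problem
(theorem~\ref{theo:matrix}) and concludes. Dividing $P$ by $\nu$, we
assume from now on that $\nu=1$.

\section{The classical Birkhoff normal form}\label{sec:classical}

We identify $\RM^{2n}$ with $\CM^n$ by $z_j=(x_j-i\xi_j)/\sqrt2$, so
that $H=\sum\p_j|z_j|^2$. With
$\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$,
we have
\begin{equation}\label{equ:ad}
  \{H,z^\beta\bar z^\gamma\}
  =i\langle\p,\beta-\gamma\rangle\,z^\beta\bar z^\gamma .
\end{equation}
Fix a chart $\Omega\subset X$ around the projection of $z_0$, and
regard $\Omega$ also as an open subset of $\RM^n$. By assumption there
is an affine symplectic map $\kappa_0$ with $\kappa_0(0)=z_0$ and
$p\circ\kappa_0=H+O(|z|^3)$.

\begin{defi}\label{defi:nf}
  A \emph{normal form} of $p$ is a smooth real function $k$, defined
  near $0$, such that $\{H,k\}=0$ and
  \begin{equation}\label{equ:nf}
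    p\circ\kappa=H+k+O(|z|^{2r-2}),\qquad \kappa=\kappa_0\circ\phi_1,
  \end{equation}
  where $\phi_t$ is the Hamiltonian flow of some real
  $a\in C_0^\infty(\RM^{2n})$ with $a=O(|z|^3)$.
\end{defi}

The function called $k_0$ in~\cite{CV} satisfies~\eqref{equ:nf} with a
flat remainder, so it is a normal form in this sense.

\begin{lemm}
  Normal forms exist, and they are $O(|z|^r)$. If $r=3$, or if
  $p\circ\kappa_0$ has no cubic term, the average of
  $p\circ\kappa_0-H$ along the flow of $H$ is a normal form.
\end{lemm}

\begin{proof}
  Adding to $a$, near $0$, a homogeneous polynomial $a_j$ of degree
  $j\geq3$ changes $p\circ\kappa$ by $-\{H,a_j\}+O(|z|^{j+1})$.
  By~\eqref{equ:ad}, a real homogeneous polynomial is the sum of its
  average and a term $\{H,a_j\}$ with $a_j$ real. We can therefore
  replace the terms of degree $3,\dots,2r-3$ by their averages, one
  after the other. For $r=3$ there is a single step. If there is no
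  cubic term, we take $a_3=0$, and then $a_4$ does not affect the term
  of degree $5$. This proves the existence and the last assertion.
  Finally, each Taylor component of a normal form commutes with $H$.
  When $r=4$, no non-zero cubic does, by~\eqref{equ:ad}.
\end{proof}

Replacing $k$ by its Taylor polynomial of degree $2r-3$ changes
$k/E^{r/2}$ on $S_E$ by $O(E^{r/2-1})$, which is $O(\hbar/E)$ for
$E\leq\hbar^{2/r}$. Since $\mu_E(S_E)=O(E^{n-1})$, the remainders of
theorem~\ref{theo:main} absorb this change. \emph{From now on $k$ is a
polynomial whose terms have degrees between $r$ and $2r-3\leq5$.}

\section{The semiclassical reduction}\label{sec:semi}

\subsection{Conventions and standard tools}\label{sec:tools}

We write $\hat b$ or $\Op(b)$ for the $\hbar$-Weyl quantisation of
$b$, and $C_b^\infty$ for the space of functions on $\RM^{2n}$ that
are bounded with all their derivatives. Remainders in operator
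identities are measured in operator norm. Besides the composition
formula, we use the following facts; see~\cite[chapters 7--8]{DS},
\cite[chapters 4 and 14]{Zw} and~\cite[appendix E]{DZ}.
\begin{enumerate}
\item[(a)] For $a,b$ in a bounded subset of $C_b^\infty$, one has
  $\hat b=O(1)$ and
  $\frac i\hbar[\hat a,\hat b]=\Op(\{a,b\})+O(\hbar^2)$. The last
  formula is exact when $a$ is a quadratic form and $b$ a polynomial.
  In particular $\hat k$ commutes with $\hat H$.
\item[(b)] For every affine symplectic map $A$ there is a unitary
  $U_A$ such that $U_A^*\hat bU_A=\Op(b\circ A)$ for all $b$.
\item[(c)] (Sharp G\aa rding inequality.) A self-adjoint
  pseudo-differential operator on $X$ whose symbol is bounded with all
  its derivatives, and whose principal symbol is non-negative, is
  $\geq-C\hbar$.
\item[(d)] For $f\in C_0^\infty(\RM)$, one has
  $f(\hat H)=\Op(f\circ H)+O(\hbar)$.
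\end{enumerate}
We fix a smooth non-decreasing function $F$ with $F(t)\leq t$,
$F(t)=t$ for $t\leq\frac12$, and $F(t)=1$ for $t\geq2$. On any
half-line $[-C,\infty)$, $F-1$ agrees with a function of
$C_0^\infty(\RM)$, so (d) applies to $F$.

As in~\cite{CV}, the symbol of $P$ has an expansion in integer powers
of $\hbar$, in a standard class with polynomial growth, and the domain
of $P$ contains $C_0^\infty(X)$. Some condition must prevent lower
order terms from creating low spectrum at infinity. In~\cite{CV}, $P$
is taken to be bounded below uniformly in $\hbar$ and to obey the
pseudo-differential functional calculus, as is the case when $P+i$ is
elliptic. We only assume the following consequence, obtained by taking
$P_0=F(P)$.
\begin{enumerate}
\item[(G)] One has $P\geq P_0$ for some self-adjoint
  pseudo-differential operator $P_0$ whose symbol is bounded with all
  its derivatives, and whose principal symbol is $\geq c\min(p,1)$ for
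  some $c>0$.
\end{enumerate}
For $P=-\frac{\hbar^2}2\Delta+V(x)$ on $\RM^n$, condition (G) holds
with no ellipticity assumption: take
$P_0=F(-\frac{\hbar^2}2\Delta)+\delta F(V/\delta)$ with
$\delta=E_\infty/2$.

\subsection{An almost invariant subspace}

Let $\Pi_\Lambda$ be the spectral projector of $\hat H$ on
$[0,\Lambda]$ and let $\cF_\Lambda$ be its range. This space is finite
dimensional and stable under $\hat k$. We denote by $M$ the
restriction of $\hat H+\hat k$ to $\cF_\Lambda$.

\begin{prop}\label{prop:J}
  There are $c,C>0$ such that, for $\hbar$ small and
  $\hbar\leq\Lambda\leq\hbar^{1/3}$, there is an isometry
  $J:\cF_\Lambda\to L^2(X)$ with range in $C_0^\infty(X)$ satisfying
  \begin{gather}
    \|PJ-JM\|\leq C(\Lambda^{r-1}+\hbar\Lambda),\label{equ:inv}\\
    \langle Pu,u\rangle\geq(c\Lambda-C\hbar)\|u\|^2
    \quad\text{for all }u\in\operatorname{Dom}(P)\text{ with }J^*u=0.
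    \label{equ:gap}
  \end{gather}
\end{prop}

We need two lemmas. Let $\cR_\ell$ be the space of smooth functions on
$\RM^{2n}$ whose derivatives of order $<\ell$ vanish at $0$ and whose
derivatives of order $\geq\ell$ are bounded.

\begin{lemm}\label{lemm:taylor}
  If $b\in\cR_\ell$, then $\|\hat b\,\Pi_\Lambda\|\leq C\Lambda^{\ell/2}$
  for all $\hbar\leq1$ and $\Lambda\geq\hbar$.
\end{lemm}

\begin{proof}
  For $\ell=0$ this is (a). For $\ell\geq1$, let $y=(x,\xi)$ and write
  $b=\sum b_jy_j$ with
  $b_j(y)=\int_0^1(\partial_jb)(ty)\,dt\in\cR_{\ell-1}$. Since $y_j$
  is linear, the composition formula reads
  \[
    \hat b=\sum_j\Bigl(\hat b_j\hat y_j
    -\frac{\hbar}{2i}\Op(\{b_j,y_j\})\Bigr),
    \qquad \{b_j,y_j\}\in\cR_{\max(\ell-2,0)} .
  \]
  The operator $\hat y_j$ is a combination of a creation and an
  annihilation operator, so it maps $\cF_\Lambda$ into
  $\cF_{(1+|\p|)\Lambda}$. Its norm on $\cF_\Lambda$ is at most
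  $\sqrt{2\Lambda}$, because $\hat y_j^2\leq2\hat H$. The lemma
  follows by induction on $\ell$.
\end{proof}

The second lemma is Egorov's theorem, combined with a translation of
size $\hbar$ that will remove the linear part of $p_1$. We write
$\partial_v$ for the derivative in the direction $v$.

\begin{lemm}\label{lemm:egorov}
  For every $v\in\RM^{2n}$ there is a unitary $U$ on $L^2(\RM^n)$ such
  that, for all $b\in C_b^\infty$,
  \[
    U^*\hat bU=\Op\bigl(b\circ\kappa
    +\hbar\,\partial_v(b\circ\kappa)\bigr)+O(\hbar^2).
  \]
\end{lemm}

\begin{proof}
  The functions $b_t=b\circ\kappa_0\circ\phi_t$, $0\leq t\leq1$, are
  bounded in $C_b^\infty$ and satisfy $\partial_tb_t=\{a,b_t\}$. By
  (a), the derivative of $e^{-it\hat a/\hbar}\,\hat b_t\,e^{it\hat a/\hbar}$
  with respect to $t$ is $O(\hbar^2)$. Hence
  $e^{i\hat a/\hbar}\,\hat b_0\,e^{-i\hat a/\hbar}=\hat b_1+O(\hbar^2)$.
  Take $U=U_{\kappa_0}e^{-i\hat a/\hbar}U_A$, where $A$ is the
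  translation by $\hbar v$, and apply Taylor's formula to
  $b_1(\cdot+\hbar v)$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:J}]
  Every linear form equals $\partial_vH$ for some $v$. As
  $p_1(z_0)=0$, we can choose $v$ so that
  $p_1\circ\kappa+\partial_v(p\circ\kappa)=O(|z|^2)$. Let $U$ be given
  by lemma~\ref{lemm:egorov}, and let $Y:\cF_\Lambda\to L^2(\RM^n)$ be
  its restriction. Put $\eta=\Lambda^{r-1}+\hbar\Lambda\geq\hbar^2$.
  Note that $M=O(1)$ by lemma~\ref{lemm:taylor}.

  \smallskip\noindent\textbf{1. ---}
  Multiplying by the square root of the density, we regard
  $L^2(\Omega)$ as a subspace of both $L^2(X)$ and $L^2(\RM^n)$.
  Choose $\chi\in C_0^\infty(T^*\Omega)$ equal to $1$ near $z_0$, and
  $\theta\in C_0^\infty(\Omega;[0,1])$ equal to $1$ near the
  projection of $\operatorname{supp}\chi$. Let $q=q_0+\hbar q_1$,
  where $q_0,q_1\in C_0^\infty(\RM^{2n})$ agree with $p,p_1$ near
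  $\operatorname{supp}\chi$. The composition formula gives
  \begin{equation}\label{equ:local}
    P\theta\hat\chi=\theta\hat q\hat\chi+O(\hbar^2)
    \;:\;L^2(\RM^n)\to L^2(X).
  \end{equation}
  By lemma~\ref{lemm:egorov}, equation~\eqref{equ:nf} and the choice
  of $v$,
  \[
    U^*\hat qU=\hat H+\hat k+\hat b_0+\hbar\hat b_1+O(\hbar^2),
    \qquad b_0\in\cR_{2r-2},\quad b_1\in\cR_2 .
  \]
  So $\hat qY=YM+O(\eta)$ by lemma~\ref{lemm:taylor}.

  If $b\in C_b^\infty$ vanishes near $z_0$, then $b\circ\kappa$ and
  its derivatives lie in $\cR_{12}$, and the two lemmas give
  $\hat bY=O(\Lambda^6+\hbar^2)=O(\hbar^2)$. Thus $\hat\chi Y$ and
  $\theta Y$ both equal $Y+O(\hbar^2)$. Together
  with~\eqref{equ:local}, this shows that $J_0=\theta\hat\chi Y$
  satisfies
  \[
    J_0^*J_0=1+O(\hbar^2),\qquad PJ_0=J_0M+O(\eta).
  \]
  The isometry $J=J_0(J_0^*J_0)^{-1/2}=\theta Y+O(\hbar^2)$ therefore
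  satisfies~\eqref{equ:inv}. Its range lies in $C_0^\infty(X)$ because
  $\hat\chi$ is smoothing.

  \smallskip\noindent\textbf{2. ---}
  Let $\rho=F\circ H\circ\kappa^{-1}$, which equals $1$ outside a
  compact set, and consider the operator
  $B=\theta\hat\rho\,\theta+1-\theta^2$ on $X$. Its principal symbol
  is bounded and vanishes to second order at $z_0$, so it is at most
  $C\min(p,1)$. By (G) and (c), there is $c>0$ with
  $P\geq cB-C\hbar$. On the other hand, by lemma~\ref{lemm:egorov} and
  (d), and since $\Lambda\leq\frac12$,
  \[
    U^*\hat\rho\,U=F(\hat H)+O(\hbar)\geq\Lambda(1-\Pi_\Lambda)-C\hbar .
  \]
  As $U\Pi_\Lambda U^*=YY^*$, we obtain
  \[
    \langle Bu,u\rangle\geq(\Lambda-C\hbar)\|u\|^2-\|Y^*\theta u\|^2 .
  \]
  If $J^*u=0$, then $\|Y^*\theta u\|=O(\hbar^2)\|u\|$,
  and~\eqref{equ:gap} follows.
\end{proof}

\subsection{Splitting the spectrum into clusters}

\begin{coro}\label{coro:clusters}
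  Assertions 1 and 2 of theorem~\ref{theo:main} hold, with
  $C_0\leq1$. Moreover, if $\lambda_1'\leq\dots\leq\lambda_m'$ are the
  eigenvalues of $\hat k$ on $\ker(\hat H-E)$, then
  $\lambda_i=\lambda_i'+E^{r/2}O(\hbar/E)$, uniformly in $i$, $E$ and
  $\hbar$.
\end{coro}

\begin{proof}
  Let $\hbar/2\leq E\leq C_0\hbar^{2/r}$. For small $\hbar$ we may
  apply proposition~\ref{prop:J} with $\Lambda=LE$, where the constant
  $L\geq3$ is chosen so that $c\Lambda-C\hbar\geq3E$. Put $T=PJ-JM$
  and
  \[
    R=TJ^*+JT^*-J(J^*T)J^* .
  \]
  Since $J^*T$ is self-adjoint, so is $R$, and $RJ=T$. The quadratic
  form of $R$ vanishes on $\ker J^*$. Hence $P'=P-R$ satisfies
  $P'J=JM$, and is unitarily equivalent to the direct sum of $M$ and
  an operator $\geq3E$. By~\eqref{equ:inv}, the inequality
  $E^{r/2}\leq\hbar$ and lemma~\ref{lemm:taylor},
  \[
    \|R\|\leq3\|T\|\leq C'\hbar E^{r/2-1},\qquad
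    \|\hat k\,\Pi_\Lambda\|\leq C'E^{r/2},
  \]
  with $C'$ independent of $C_0\leq1$. Choose $C_0$, and then
  $\hbar_0$, so that both bounds are at most $\hbar/6$.

  Let $Q=P'-J\hat kJ^*$. Below $3E$, its spectrum is that of $\hat H$,
  with the same multiplicities. Since $P-Q$ has finite rank, the
  spectrum of $P$ is discrete there too. The min-max values
  $\varepsilon_j$ of the three operators satisfy
  \[
    |\varepsilon_j(P)-\varepsilon_j(P')|\leq\|R\|\leq\hbar/6,\qquad
    |\varepsilon_j(P')-\varepsilon_j(Q)|\leq\hbar/6 .
  \]
  As $3E\geq E+\hbar$, the choice $E=C_0\hbar^{2/r}$ gives
  assertion~1.

  Now let $E\in\Sp(\hat H)$. Distinct eigenvalues of $\hat H$ are at
  least $\hbar$ apart. So $|\varepsilon_j(P)-E|\leq\hbar/3$ if and
  only if $\varepsilon_j(Q)=E$, which gives assertion~2. For these $m$
  indices, the $\varepsilon_j(P')$ are the eigenvalues of $P'$ within
  $\hbar/6$ of $E$, namely the $E+\lambda_i'$. Thus
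  $|\lambda_i-\lambda_i'|\leq\|R\|$.
\end{proof}

\section{Polynomials on an eigenspace of the oscillator}
\label{sec:matrix}

In this section the semiclassical parameter is $h=(N+|\p|/2)^{-1}$,
and hats denote $h$-Weyl quantisation. We put $\cH_N=\ker(\hat H-1)$
and consider the integers $N$ for which $m=\dim\cH_N$ is not zero. All
estimates are uniform in $N$. They are also uniform when the
polynomials involved have bounded degrees and bounded coefficients.

\begin{theo}\label{theo:matrix}
  Let $f$ be a real polynomial of degree at most $5$ with
  $\{H,f\}=0$, and let $\tau_1\leq\dots\leq\tau_m$ be the eigenvalues
  of $\hat f$ on $\cH_N$. Then
  \begin{equation}\label{equ:edges}
    \tau_1=\min_{S_1}f+O(h),\qquad \tau_m=\max_{S_1}f+O(h),
  \end{equation}
  and, for every $g\in C^\infty(\RM)$,
  \begin{equation}\label{equ:density}
    \sum_{i=1}^mg(\tau_i)=(2\pi h)^{1-n}\int_{S_1}g(f)\,\mu_1+O(h^{2-n}).
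  \end{equation}
\end{theo}

\subsection{Moments in Bargmann space}

We use the Bargmann representation~\cite{Ba}. The Hilbert space
consists of the entire functions that are square integrable for the
Gaussian probability measure $d\gamma_h$ proportional to
$e^{-|z|^2/h}$. The symbols $z_j$ and $\bar z_j$ are quantised by the
mutually adjoint operators $z_j$ and $h\partial_{z_j}$, and a product
of affine symbols is quantised by the symmetrised product. The
monomials $e_\alpha=z^\alpha/\sqrt{h^{|\alpha|}\alpha!}$ form an
orthonormal basis. If $1_j$ denotes the $j$-th basis vector of
$\ZM^n$, then
\begin{equation}\label{equ:ladder}
  z_je_\alpha=\sqrt{h(\alpha_j+1)}\,e_{\alpha+1_j},\qquad
  h\partial_{z_j}e_\alpha=\sqrt{h\alpha_j}\,e_{\alpha-1_j}.
\end{equation}
The actions $I_j=|z_j|^2$ satisfy
$\hat I_je_\alpha=h(\alpha_j+\frac12)e_\alpha$. The $e_\alpha$ with
$\langle\p,\alpha\rangle=N$ form a basis of $\cH_N$, so
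$m=O(h^{1-n})$. We shall also use the lattice
$\Gamma=\{\beta\in\ZM^n:\langle\p,\beta\rangle=0\}$. Since the $\p_j$
have greatest common divisor $1$, there is $\beta^0$ with
\begin{equation}\label{equ:lattice}
  \ZM^n=\Gamma\oplus\ZM\beta^0,\qquad\langle\p,\beta^0\rangle=1 .
\end{equation}

For a unit vector $u\in\cH_N$, let $\EE_u[b]=\int b\,|u|^2d\gamma_h$.
This is the mean of $b$ for a probability measure.

\begin{lemm}\label{lemm:moments}
  Let $u\in\cH_N$ be a unit vector, and let
  $\mathbf f=(f_1,\dots,f_s)$ be real polynomials with
  $\hat f_ju=t_ju$. Then $t=(t_1,\dots,t_s)=O(1)$ and, for every
  polynomial $b$,
  \begin{equation}\label{equ:moment}
    \EE_u[\,b\,(f_j-t_j)]=O(h).
  \end{equation}
  Let $G$ be a $C^2$ function on an open convex set containing $t$ and
  almost every $\mathbf f(z)$, with fixed polynomial bounds on its
  first and second derivatives. Then
  \begin{equation}\label{equ:G}
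    \EE_u[G(\mathbf f)]=G(t)+O(h).
  \end{equation}
\end{lemm}

\begin{proof}
  By~\eqref{equ:ladder}, any fixed product of the operators $z_j$ and
  $h\partial_{z_j}$ is $O(1)$ on $\cH_N$. In particular $t=O(1)$.
  Reordering the factors changes such a product by $h$ times shorter
  products. Since
  $\EE_u[\bar z^\beta z^\gamma]=\langle(h\partial_z)^\beta z^\gamma u,u\rangle$,
  it follows that
  \[
    \EE_u[b_1b_2]=\langle\hat b_1\hat b_2u,u\rangle+O(h)
  \]
  for all polynomials $b_1,b_2$. Taking $b_2=f_j-t_j$
  gives~\eqref{equ:moment}. By Taylor's formula, for some integer $d$,
  \[
    |G(\mathbf f)-G(t)-\nabla G(t)\cdot(\mathbf f-t)|
    \leq C(1+H)^d\sum_j(f_j-t_j)^2 .
  \]
  By~\eqref{equ:moment}, both the linear term and the right-hand side
  have mean $O(h)$.
\end{proof}

\subsection{The spectral density}

\begin{proof}[Proof of~\eqref{equ:density}]
  The $\tau_i$ and the values of $f$ on $S_1$ are bounded, so we may
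  assume that $g$ has compact support. For $y\in\RM^n$ set
  \[
    \Phi(y)=G(y_1^2,\dots,y_n^2)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}
    g\bigl(f(y_1e^{i\vartheta_1},\dots,y_ne^{i\vartheta_n})\bigr)\,d\vartheta .
  \]
  The function $\Phi$ is smooth, even in each variable, and has
  polynomially bounded derivatives. The derivative $\partial_jG$
  corresponds to
  \[
    \frac{\partial_j\Phi(y)}{2y_j}
    =\frac12\int_0^1(\partial_j^2\Phi)(y_1,\dots,ty_j,\dots,y_n)\,dt,
  \]
  which has the same three properties. Repeating this once, we see
  that the first and second derivatives of $G$ are polynomially
  bounded on $(0,\infty)^n$.

  Let $(u_i)$ be an orthonormal eigenbasis of $\hat f$ in $\cH_N$. As
  two orthonormal bases differ by a unitary matrix,
  $\sum_i|u_i|^2=\sum_\alpha|e_\alpha|^2$, where $\alpha\in\NM^n$ runs
  over the solutions of $\langle\p,\alpha\rangle=N$. Moreover
  $|e_\alpha|^2$ is invariant under rotation of each coordinate, so
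  $\EE_{e_\alpha}[g(f)]=\EE_{e_\alpha}[G(I)]$. We apply~\eqref{equ:G}
  first to $u_i$ and $f$, and then to $e_\alpha$ and
  $I=(I_1,\dots,I_n)$. Modulo $O(mh)=O(h^{2-n})$, this gives
  \[
    \sum_ig(\tau_i)\equiv\sum_i\EE_{u_i}[g(f)]
    =\sum_\alpha\EE_{e_\alpha}[G(I)]
    \equiv\sum_\alpha G\bigl(h(\alpha_1+\tfrac12),\dots,h(\alpha_n+\tfrac12)\bigr).
  \]

  The last sum runs over the points of a translate of $h\Gamma$ that
  lie in the simplex $\Sigma=\{I\geq0:\langle\p,I\rangle=1\}$. Let
  $\omega$ be the measure on the hyperplane of $\Sigma$ defined by
  $dI=\omega\,d\langle\p,I\rangle$. By~\eqref{equ:lattice}, the cells
  of $h\Gamma$ have measure $h^{n-1}$. They have diameter $O(h)$, and
  $O(h^{2-n})$ of them meet the boundary of $\Sigma$. Since $G$ is
  Lipschitz on $\Sigma$, the sum equals
  $h^{1-n}\int_\Sigma G\,\omega+O(h^{2-n})$. Finally
  $dx\,d\xi=dI\,d\vartheta$, so
  $\int_{S_1}g(f)\mu_1=(2\pi)^{n-1}\int_\Sigma G\,\omega$.
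\end{proof}

\subsection{The extreme eigenvalues}

\begin{lemm}\label{lemm:quasimode}
  Let $f$ be as in theorem~\ref{theo:matrix}, and let $w$ be a
  critical point of its restriction to $S_1$. Then $\hat f$ has an
  eigenvalue $f(w)+O(h)$ on $\cH_N$, uniformly in $w$.
\end{lemm}

\begin{proof}
  For bounded $N$ there is nothing to prove, so let $N$ be large.
  Rotating each coordinate, we may assume that all $w_j\geq0$.

  \smallskip\noindent\textbf{1. ---}
  We first choose $\alpha\in\NM^n$ with
  \[
    \langle\p,\alpha\rangle=N,\qquad\alpha_j\geq25,\qquad
    \alpha_j=w_j^2/h+O(1).
  \]
  By~\eqref{equ:lattice}, every real point of the hyperplane
  $\langle\p,\cdot\rangle=N$ is within a fixed distance $D$ of an
  integer point of that hyperplane. It suffices to apply this to the
  point with coordinates $(N-A|\p|)w_j^2+A$, where $A=25+D$. Put
  $\sigma_j=\sqrt{\alpha_j}$, so that $\sigma_j\geq5$ and
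  $\sigma_j-w_j/\sqrt h=O(1)$.

  \smallskip\noindent\textbf{2. ---}
  For a smooth function $\varphi$ supported in $[-3,3]^n$, define
  \[
    \psi[\varphi]=\sum_{\beta\in\ZM^n}
    \varphi\Bigl(\frac{\beta_1}{\sigma_1},\dots,\frac{\beta_n}{\sigma_n}\Bigr)
    e_{\alpha+\beta}.
  \]
  Only indices $\alpha+\beta\in\NM^n$ occur. Suppose that $\varphi$ is
  supported in $[-l,l]^n$ with $l\leq3-\frac15$, and put
  $s=1/\sigma_j\leq\frac15$. By~\eqref{equ:ladder},
  \[
    (z_j-w_j)\psi[\varphi]=\sqrt h\,\psi[\varphi^+],\qquad
    (h\partial_{z_j}-w_j)\psi[\varphi]=\sqrt h\,\psi[\varphi^-],
  \]
  where
  \begin{align*}
    \varphi^+(y)&=\frac{\sqrt{1+sy_j}\;\varphi(y-s1_j)-\varphi(y)}s
    +\Bigl(\sigma_j-\frac{w_j}{\sqrt h}\Bigr)\varphi(y),\\
    \varphi^-(y)&=\frac{\sqrt{1+sy_j+s^2}\;\varphi(y+s1_j)-\varphi(y)}s
    +\Bigl(\sigma_j-\frac{w_j}{\sqrt h}\Bigr)\varphi(y).
  \end{align*}
  The numerators are smooth in $(s,y)\in[0,\frac15]\times[-3,3]^n$ and
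  vanish at $s=0$. Hence
  $\|\varphi^\pm\|_{C^d}\leq C_d\|\varphi\|_{C^{d+1}}$ for every $d$,
  and $\varphi^\pm$ is supported in $[-l-\frac15,l+\frac15]^n$.

  \smallskip\noindent\textbf{3. ---}
  Fix a smooth $\varphi_0$ supported in $[-2,2]^n$ and equal to $1$ on
  $[-1,1]^n$. Since $w$ is critical, $df(w)=\zeta\,dH(w)$ with
  $\zeta=O(1)$. So $f_w=f-f(w)-\zeta(H-1)$ is a combination, with
  bounded coefficients, of products of two to five factors $z_j-w_j$
  or $\bar z_j-w_j$. By step~2 each factor contributes $\sqrt h$.
  Therefore
  \[
    \hat f_w\,\psi[\varphi_0]=h\,\psi[\varphi_1],
  \]
  with $\varphi_1=O(1)$ supported in $[-3,3]^n$.

  The orthogonal projection onto $\cH_N$ commutes with $\hat f_w$ and
  keeps the terms with $\beta\in\Gamma$. Let $u$ be the projection of
  $\psi[\varphi_0]$, and let $n_l$ be the number of $\beta\in\Gamma$
  with $|\beta_j|\leq l\sigma_j$ for all $j$. Since $\hat Hu=u$, we
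  get
  \[
    \|(\hat f-f(w))u\|^2\leq Ch^2n_3,\qquad\|u\|^2\geq n_1\geq1 .
  \]
  Cut the box defining $n_3$ into $6^n$ boxes with sides
  $\sigma_1,\dots,\sigma_n$. Each contains at most $n_1$ points of
  $\Gamma$, as one sees by subtracting one of these points from all of
  them. Thus $n_3\leq6^nn_1$, and
  $\|(\hat f-f(w))u\|=O(h)\|u\|$.
\end{proof}

\begin{proof}[Proof of~\eqref{equ:edges}]
  Changing $f$ into $-f$, it is enough to treat $\tau_1$.
  Lemma~\ref{lemm:quasimode}, applied at a minimum, gives
  $\tau_1\leq\min_{S_1}f+O(h)$.

  For the reverse inequality, let
  $f^\sharp=\frac12(x\cdot\partial_xf+\xi\cdot\partial_\xi f)$. For
  $w\in S_1$, the polynomial
  \[
    t\longmapsto f(tw)-f(w)-f^\sharp(tw)(t^2-1)
  \]
  has degree at most $7$, bounded coefficients, and a double root at
  $t=1$. For $t\geq0$ its modulus is therefore at most
  $C(t^2-1)^2(1+t^2)^3$. As $H(tw)=t^2$, we obtain on all of $\CM^n$
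  \[
    f\geq\min_{S_1}f+b\,(H-1),\qquad b=f^\sharp-C(H-1)(1+H)^3 .
  \]
  Let $u\in\cH_N$ be a unit eigenvector for $\tau_1$.
  By~\eqref{equ:moment}, $\EE_u[f]=\tau_1+O(h)$ and
  $\EE_u[b(H-1)]=O(h)$. Hence $\tau_1\geq\min_{S_1}f-O(h)$.
\end{proof}

\subsection{Asymptotics of the clusters}

\begin{proof}[Proof of theorem~\ref{theo:main}]
  Only assertion~3 remains. Let $E=\hbar(N+|\p|/2)$, so that
  $h=\hbar/E$. The unitary dilation $u(x)\mapsto E^{n/4}u(\sqrt E\,x)$
  turns the $\hbar$-quantisation of a symbol $b$ into the
  $h$-quantisation of $b(\sqrt E\,\cdot)$. The polynomials
  $f=E^{-r/2}k(\sqrt E\,\cdot)$ commute with $H$, have degree at most
  $5$, and have bounded coefficients because $k=O(|z|^r)$. With this
  $f$, corollary~\ref{coro:clusters} reads
  \[
    \lambda_i/E^{r/2}=\tau_i+O(h).
  \]
  The formulas for $\lambda_1$ and $\lambda_m$ now follow
  from~\eqref{equ:edges}. Replacing $\tau_i$ by $\lambda_i/E^{r/2}$
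  in~\eqref{equ:density} costs $O(mh)=O((E/\hbar)^{n-2})$. By
  homogeneity,
  \[
    h^{1-n}\int_{S_1}g(f)\,\mu_1
    =\hbar^{1-n}\int_{S_E}g\bigl(k/E^{r/2}\bigr)\,\mu_E ,
  \]
  which gives the density formula.
\end{proof}

\end{document}
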